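\documentclass[amsmath,amssymb,prb,nofootinbib,twocolumn]{revtex4-2}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\Teff}{T^{\text{eff}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Ultimate efficiency of heat engines in relativistic motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unruh-DeWitt detectors moving inertially through thermal baths can run an engine above the Carnot efficiency, but the known bounds refer to particular machines and omit the cost of the motion. We determine the highest efficiency that any working medium can reach in this setting. It depends only on the bath temperatures and the speeds, and it holds at any coupling strength. We also find the exact limit of the two-qubit SWAP engine, which is strictly lower whenever both qubits move. A multi-quantum SWAP engine closes the gap. For a temperature ratio of one half and a common speed of $0.8c$, it raises the attainable efficiency from $50\%$ to $86\%$. Finally, we include the work that sustains the motion and obtain the optimal net efficiency at weak coupling. It lies strictly below the Carnot value whenever the medium moves through the cold bath, with a loss of first order in the speed.
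\end{abstract}
\maketitle

\section{Introduction}
The Carnot efficiency $\eta_C=1-T_B/T_A$, for a hot bath at temperature $T_A$ and a cold bath at $T_B$, owes its importance to two properties \cite{Callen}. It constrains every engine, whatever its construction, and suitable engines come arbitrarily close to it. A limit with both properties is needed whenever a new resource is offered to an engine, since only then can one tell how much the resource is worth and whether a given design uses it fully.

Motion relative to the baths is such a resource. An Unruh-DeWitt (UDW) detector \cite{Unruh,DeWitt} crossing a thermal field at constant velocity relaxes to an effective temperature $\Teff(\omega)$ that depends on its gap $\omega$ \cite{Costa,PA}, and this affects the output of an Otto cycle \cite{Papadatos}. Moustos and Abah \cite{MA} showed that a SWAP engine \cite{Campisi} made of two moving qubits can exceed $\eta_C$, while obeying
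\begin{align}\label{old}
\eta\le 1-\frac{\Teff_B(\omega_B)}{\Teff_A(\omega_A)}.
\end{align}
The analysis has since been extended to fluctuations and refrigeration \cite{MA2} and to circular motion \cite{Parry}. The right-hand side of Eq.~\eqref{old}, however, depends on the gaps of the machine. For a three-level maser whose cold bath moves with rapidity $\theta$, Pandit \emph{et al.} \cite{Pandit} proposed the gap-independent bound $1-(T_B/T_A)\,\theta/\sinh\theta$. They obtained it at high temperature and supported it elsewhere by numerical sampling. Shastri \cite{Shastri} showed that even a single moving bath can drive a steady current in a three-level system.

Related questions arise for engineered nonequilibrium reservoirs \cite{AbahLutz}. Alicki and Gelbwaser-Klimovsky \cite{Alicki} derived a weak-coupling Carnot bound in terms of frequency-dependent local temperatures, averaged over the heat currents of the machine. Part of the energy supplied by such a reservoir can be work \cite{Niedenzu}. For a moving engine, this work comes from the agent that pushes it against radiation drag \cite{EinsteinHopf}. The cost is left out in Refs.~\cite{MA,Parry} and is noted qualitatively in Ref.~\cite{Shastri}. For a different device, made of two sliding slabs, a relativistic energy balance is known to return the ordinary Carnot bound \cite{Tsurimaki}.

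In this work we obtain three efficiency limits for inertial UDW engines, each independent of the gaps and each tight. The first, Eq.~\eqref{swap}, applies to the SWAP engine at arbitrary speeds and includes a proof of the bound proposed in Ref.~\cite{Pandit}. The second, Eq.~\eqref{main}, applies to every working medium at any coupling strength. We construct an engine that approaches it, and that outperforms every two-qubit SWAP engine and three-level maser when both speeds are nonzero. The third, Eq.~\eqref{net}, is the limit that remains once the motion is paid for.

\section{Effective temperatures of a moving UDW detector}
We set $\hbar=c=k_B=1$. A detector with gap $\omega$ moves with speed $\upsilon=\tanh\theta$ and Lorentz factor $\gamma=\cosh\theta$ through a massless scalar field at temperature $T=1/\beta$, in $3+1$ dimensions. Consider a quantum that has frequency $\omega$ in the detector frame and travels at an angle $\vartheta$ to the direction of motion. Its frequency in the bath frame is $D\omega$, where $D=\gamma(1+\upsilon\cos\vartheta)$. The UDW coupling is isotropic in the detector frame, so it samples $D$ uniformly on $[e^{-\theta},e^{\theta}]$. We denote this average by an overbar.

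Let $x=\beta\omega$ and $n(y)=1/(e^y-1)$. At weak coupling $\lambda$, the excitation and decay rates are $\Gamma N$ and $\Gamma(N+1)$, with $\Gamma=\lambda^2\omega/2\pi$ and \cite{Costa,PA}
\begin{align}\label{N}
N=N_\theta(x)=\overline{n(xD)}=\frac{1}{2x\sinh\theta}\ln\frac{1-e^{-xe^{\theta}}}{1-e^{-xe^{-\theta}}}.
\end{align}
The effective temperature is defined by $\omega/\Teff=\ln(1+1/N)$.

The function $N_\theta(x)$ decreases strictly from $\infty$ to $0$, so it has an inverse $X_\theta(N)$. This is the gap, in units of $T$, at which the detector sees the occupation $N$. Write $\kappa(\theta)=\theta/\sinh\theta$, with $\kappa(0)=1$. In Appendix~\ref{app:A} we prove that, for all $N>0$ and $0\le\theta<\theta'$,
\begin{align}\label{compare}
\frac{\kappa(\theta')}{\kappa(\theta)}<\frac{X_{\theta'}(N)}{X_\theta(N)}<e^{\theta'-\theta}.
\end{align}
The lower bound is the limit of the ratio as $N\to\infty$, and the upper bound is its limit as $N\to0$.

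Since $X_0(N)=\ln(1+1/N)$, we have $\Teff/T=X_\theta(N)/X_0(N)$. A moving detector therefore satisfies
\begin{align}\label{window}
\kappa(\theta)\,T<\Teff(\omega)<e^{\theta}\,T
\end{align}
at every gap, and the two ends are approached as $\omega\to0$ and $\omega\to\infty$, respectively. In particular, the known small-gap value $\kappa T$ \cite{MA,Pandit} is a global lower bound.

\section{Efficiency limit of the two-qubit SWAP engine}
In the engine of Ref.~\cite{MA}, qubits $A$ and $B$ move with rapidities $\theta_A$ and $\theta_B$ through baths at $T_A>T_B$. They relax to the excited-state populations $p_i=N_i/(2N_i+1)$, where $N_i=N_{\theta_i}(\beta_i\omega_i)$, and then exchange states. The mean heat drawn from the hot bath is $Q_H=\omega_A(p_A-p_B)$. The mean work, which we count as positive when delivered, is $W=(\omega_A-\omega_B)(p_A-p_B)$. The device is an engine when $N_A>N_B$ and $\omega_B<\omega_A$, and its efficiency is $\eta=1-\omega_B/\omega_A$.

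The condition $N_A>N_B$ is equivalent to
\begin{align}
\frac{\omega_B}{\omega_A}>\frac{T_B}{T_A}\,\frac{X_{\theta_B}(N_A)}{X_{\theta_A}(N_A)},
\end{align}
and $N_A$ can be given any positive value by the choice of $\omega_A$. Let $\kappa_i=\kappa(\theta_i)$. By Eq.~\eqref{compare}, the infimum of the last factor is $\kappa_B/\kappa_A$ if $\theta_B\ge\theta_A$, and $e^{\theta_B-\theta_A}$ if $\theta_A\ge\theta_B$. The supremum of the efficiency over all gaps is thus
\begin{align}\label{swap}
\eta_{\text{SWAP}}=1-\frac{T_B}{T_A}\min\left\{\frac{\kappa_B}{\kappa_A},\,e^{\theta_B-\theta_A}\right\},
\end{align}
provided this is positive. Otherwise the engine regime is empty.

The qubit Otto cycle and the maser of Ref.~\cite{Pandit} have the same operating condition and the same efficiency, so Eq.~\eqref{swap} is their limit too. For $\theta_A=0$ it proves the bound proposed in that reference at all temperatures. For $\theta_A=\theta_B$ it gives $\eta_C$, in agreement with the remark in Ref.~\cite{MA} that equal speeds do not take the SWAP engine past Carnot.

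Equation~\eqref{swap} also reveals what limits these machines. The hot bath looks hottest at small occupation, while the cold bath looks coldest at large occupation. An engine that trades one quantum for one quantum needs $N_A>N_B$, so it cannot use both effects at once.

\section{Engines with an arbitrary working medium}
We now allow any quantum system as the working medium, with any time-dependent Hamiltonian. It starts uncorrelated with the two fields and couples linearly to each of them through monopole operators of arbitrary strength and time dependence. The coupling to field $i$ is isotropic in a frame that moves with rapidity $\theta_i$ relative to that bath, and energy exchanged with the field is measured in this frame, as in Ref.~\cite{MA}. One may picture the medium at rest with the baths streaming past it. A cycle is any process that begins and ends with the couplings off and restores the energy and entropy of the medium. The work $W$ includes that of switching the couplings.

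Let $q_i(\omega)\,d\omega$ be the mean energy that field $i$ loses during a cycle in the frequency interval $d\omega$. A moving bath can act as a source at one frequency and as a sink at another, so we count all the heat that is drawn:
\begin{align}\label{Qin}
Q_{\text{in}}=\sum_i\int_0^\infty\! d\omega\,\max\{q_i(\omega),0\},\qquad \eta=\frac{W}{Q_{\text{in}}}.
\end{align}
When $A$ only supplies heat and $B$ only receives it, $Q_{\text{in}}=Q_H$ and $\eta$ is the usual efficiency.

Our main result is that \emph{the supremum of $\eta$ over all working media and all cycles is}
\begin{align}\label{main}
\eta_{\max}=1-\frac{T_-}{T_+},
\end{align}
\emph{where $T_-=\min_i\kappa_iT_i$ and $T_+=\max_ie^{\theta_i}T_i$. Among engines in which $A$ only supplies heat and $B$ only receives it, the supremum is}
\begin{align}\label{AB}
\eta_{AB}=1-\frac{T_B}{T_A}\,e^{-\theta_A}\,\frac{\theta_B}{\sinh\theta_B}.
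\end{align}
The two values coincide when the speeds are equal.

To prove the upper bounds, we use the second law in the form
\begin{align}\label{clausius}
\sum_i\int_0^\infty d\omega\,\frac{q_i(\omega)}{\Teff_i(\omega)}\le0.
\end{align}
Its weak-coupling analogue appears in Ref.~\cite{Alicki}. Appendix~\ref{app:B} shows that for inertial detectors it is exact, with the same function $\Teff$, and needs no Born, Markov or rotating-wave approximation. The negative parts of the $q_i$ add up to the rejected heat $Q_{\text{in}}-W$. Equations~\eqref{window} and \eqref{clausius} then give
\begin{align}
\frac{Q_{\text{in}}}{T_+}\le\frac{Q_{\text{in}}-W}{T_-},
\end{align}
which is $\eta\le\eta_{\max}$. If $q_A\ge0\ge q_B$, the same step holds with $T_+$ replaced by $e^{\theta_A}T_A$ and $T_-$ by $\kappa_BT_B$, so that $\eta\le\eta_{AB}$.

To approach these values, we return to the weakly coupled two-stroke cycle and replace qubit $B$ by a harmonic oscillator detector of frequency $\omega_B$. We replace the SWAP by the unitary
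\begin{align}\label{gate}
U_k:\quad |1\rangle_A|l\rangle_B\longleftrightarrow|0\rangle_A|l+k\rangle_B,\qquad l\ge0,
\end{align}
which leaves the states $|0\rangle_A|l\rangle_B$ with $l<k$ unchanged. It converts one hot quantum into $k$ cold ones. Level permutations other than the SWAP, and unequal exchanges of quanta, have been studied in static two-stroke engines \cite{Chesi,Lobejko}. There they improve the performance at given gaps but leave the supremum $\eta_C$ unchanged. Here they raise the supremum itself.

Put $a=\omega_A/\Teff_A(\omega_A)$ and $b=\omega_B/\Teff_B(\omega_B)$. After relaxation, the qubit is excited with probability $e^{-a}/(1+e^{-a})$, and the oscillator holds at least $k$ quanta with probability $e^{-kb}$. The net probability of a forward conversion is therefore
\begin{align}
J=\frac{e^{-a}-e^{-kb}}{1+e^{-a}},
\end{align}
and we obtain
\begin{align}\label{work}
Q_H=\omega_AJ,\qquad W=(\omega_A-k\omega_B)J.
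\end{align}
The efficiency is $1-k\omega_B/\omega_A$, and the device is an engine when
\begin{align}\label{pwc}
\frac{\Teff_B(\omega_B)}{\Teff_A(\omega_A)}<\frac{k\omega_B}{\omega_A}<1.
\end{align}

Fix any $r$ with $1-\eta_{AB}<r<1$. Because $\Teff_A\to e^{\theta_A}T_A$ at large gaps, we can choose $\omega_A$ so that $r\,\Teff_A(\omega_A)>\kappa_BT_B$. Now set $\omega_B=r\omega_A/k$. As $k$ grows, $\Teff_B(\omega_B)\to\kappa_BT_B$, so Eq.~\eqref{pwc} holds for some finite $k$. This engine delivers positive work at efficiency $1-r$, which proves Eq.~\eqref{AB}. The same construction proves Eq.~\eqref{main} if the qubit is coupled to the bath that realizes $T_+$ and the oscillator to the bath that realizes $T_-$. These may be the same bath.

The gain over the SWAP engine has a simple form. With $\theta_m=\min\{\theta_A,\theta_B\}$, Eqs.~\eqref{swap} and \eqref{AB} give
\begin{align}
\frac{1-\eta_{AB}}{1-\eta_{\text{SWAP}}}=\frac{2\theta_m}{e^{2\theta_m}-1}.
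\end{align}
The minimal fraction of wasted heat is thus strictly smaller whenever both speeds are nonzero, and the reduction is exponential at large rapidity.

As an example, take $T_B/T_A=1/2$ and $\upsilon_A=\upsilon_B=0.8$, so that $e^\theta=3$. Equal velocities are the natural case, since they describe a single rigid engine crossing two baths at rest. Here $\eta_{\text{SWAP}}=\eta_C=1/2$, whereas $\eta_{\max}=1-(\ln3)/8\approx0.863$. Moderate parameters already give an advantage. For $\omega_A=6T_A$, $\omega_B=T_A/4$ and $k=8$, Eq.~\eqref{N} yields $a\approx4.71$ and $kb\approx4.80$. The engine then produces work at $\eta=2/3$.

\section{Efficiency at maximum power}
Following Ref.~\cite{MA}, we maximize the work per cycle over one gap, with the other gap and the cycle time held fixed. Write $T_0=\kappa_BT_B$, fix $\omega_A$ such that $\Teff_A(\omega_A)>T_0$, and vary $\Omega=k\omega_B$ between $0$ and $\omega_A$. As $k\to\infty$, $kb\to\Omega/T_0$ uniformly in this range. In terms of $s=\Omega/T_0-a$ and $Y=\omega_A/T_0-a>0$, the work in Eq.~\eqref{work} converges uniformly to
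\begin{align}
W_\infty=\frac{T_0}{1+e^{a}}\,(Y-s)(1-e^{-s}).
\end{align}
This function is strictly concave for $s\le Y$. Its maximum lies at the root $s^*$ of $e^{s}=1+Y-s$, so $0<s^*<\ln(1+\omega_A/T_0)$. The maximizers at finite $k$ converge to this point, and the efficiency at maximum power tends to
\begin{align}
\eta^*=1-\frac{T_0}{\Teff_A(\omega_A)}-\frac{T_0\,s^*}{\omega_A}.
\end{align}
For $\omega_A\to\infty$ the last term vanishes and $\eta^*\to\eta_{AB}$. When both speeds are nonzero, the multi-quantum engine at maximum power can therefore exceed the efficiency of every SWAP engine at any power. The maximal work itself becomes exponentially small in this limit, because the hot qubit is rarely excited.

\section{Energetic cost of the motion}
The efficiencies above treat the motion as free. We now place both baths at rest in the laboratory and let $E_i$ be the laboratory-frame energy that field $i$ loses in a cycle. A Lorentz transformation gives $E_i=\gamma_i(Q_i-\upsilon_i\Pi_i)$, where $Q_i$ is the absorbed heat and $\Pi_i$ is the drag impulse, both in the detector frame. By energy conservation, the work left after the trajectories have been sustained is $W_{\text{net}}=E_A+E_B$. For $E_A>0$ we define the net efficiency $\eta_{\text{net}}=W_{\text{net}}/E_A$.

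We consider any finite-dimensional medium governed by the weak-coupling secular master equation \cite{PA,Shastri}. The gaps, the monopole operators, the stroke durations and the intermediate unitaries are arbitrary. The ordinary second law gives $\eta_{\text{net}}\le\eta_C$. A stronger statement holds because a moving transition cannot be in equilibrium with the radiation from all directions at once.

Suppose that the lower and upper populations of a transition are in the ratio $e^{\xi}$, with $\xi>0$. Its net emission into a given direction is proportional to $n(\xi)-n(xD)$. Each emitted quantum removes entropy $\xi$ from the medium and adds entropy $xD$ to the bath. The ratio of the two entropy flows is
\begin{align}\label{R}
\mathcal R_\upsilon(x,\xi)=\frac{x}{\xi}\;\frac{\overline{D\,[n(\xi)-n(xD)]}}{n(\xi)-N_\theta(x)}.
\end{align}
We define the drag factor as its infimum over emitting transitions,
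\begin{align}\label{Lambda}
\Lambda(\upsilon)=\inf\left\{\mathcal R_\upsilon(x,\xi):\ n(\xi)>N_\theta(x)\right\}.
\end{align}
It depends only on the speed, and $\Lambda(0)=1$.

In Appendix~\ref{app:C} we prove the strengthened second law
\begin{align}\label{second}
\frac{E_A}{T_A}+\frac{E_B}{\Lambda(\upsilon_B)\,T_B}\le0,
\end{align}
and construct engines that saturate it asymptotically. Hence \emph{the supremum of the net efficiency is}
\begin{align}\label{net}
\sup\eta_{\text{net}}=1-\Lambda(\upsilon_B)\,\frac{T_B}{T_A}.
\end{align}
The hot-side speed drops out. At a large gap, a detector absorbs almost only from the direction in which the bath looks hottest, and the absorption can be made reversible. Spontaneous emission into the cold bath offers no such selection.

We have no closed form for $\Lambda$, but Appendix~\ref{app:D} confines it closely at all speeds:
\begin{align}\label{Lbounds}
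3\left(\frac{\theta}{\upsilon}-1\right)\le\frac{(\Lambda-1)^2}{\Lambda}\le4\left(\frac{\theta}{\upsilon}-1\right).
\end{align}
It also shows that
\begin{align}\label{Lsmall}
1+\upsilon\le\Lambda\le\frac{1}{1-\upsilon}.
\end{align}
Slow motion through the cold bath thus lowers the net limit by $\upsilon_BT_B/T_A$ to leading order. The corresponding gain in Eq.~\eqref{AB} is only $\upsilon_B^2T_B/6T_A$.

Moreover, $\Lambda$ diverges as $\upsilon\to1$, and no engine delivers net work once $\Lambda(\upsilon_B)\ge T_A/T_B$. For $T_B/T_A=1/2$, Eq.~\eqref{Lbounds} shows that net work is possible for $\upsilon_B\le0.55$ and impossible for $\upsilon_B\ge0.62$. At the speed $\upsilon_B=0.8$ used in Ref.~\cite{MA} and in our example, $2.75<\Lambda<3.18$. At this operating point, sustaining the motion uses up the whole output of any weakly coupled engine.

\section{Conclusions}
We have found the counterpart of the Carnot limit for inertially moving UDW engines. It is fixed by the temperatures and speeds alone, holds for every working medium at any coupling strength, and is approached by a multi-quantum SWAP engine. Unlike the two-qubit engine, this machine surpasses the Carnot efficiency even when its parts move together. When the work that sustains the motion is included, the optimum at weak coupling is instead the Carnot efficiency for a cold bath warmer by the factor $\Lambda(\upsilon_B)$.

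These limits are suprema, and our constructions approach them at vanishing power. They rely on the isotropy of the UDW coupling, since a detector sensitive to a single direction would see a thermal state at temperature $T/D$. Whether Eq.~\eqref{net} survives at strong coupling, and what replaces these limits on accelerated trajectories, remain open questions.

\appendix
\section{Bounds on the effective temperature}\label{app:A}
The function $g(y)=y\,n(y)$ is positive and strictly decreasing for $y>0$. It is strictly convex, because
\begin{align}
g''(y)=\frac{(y/2)\coth(y/2)-1}{2\sinh^2(y/2)}>0.
\end{align}
For $\theta>0$, the substitution $D=e^s$ in Eq.~\eqref{N} gives
\begin{align}
N_\theta(x)=\frac{I}{2x\sinh\theta},\qquad I=\int_{-\theta}^{\theta}ds\,g(xe^s).
\end{align}
Let $g_\pm=g(xe^{\pm\theta})$. Then $\partial_\theta I=g_++g_-$ and $x\,\partial_xI=g_+-g_-$. Implicit differentiation at fixed $N$ yields
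\begin{align}\label{deriv}
\partial_\theta\ln X_\theta(N)=\frac{g_++g_--I\coth\theta}{I+g_--g_+},
\end{align}
where the denominator is positive. We claim that
\begin{align}\label{claim}
-\zeta<\partial_\theta\ln X_\theta(N)<1,
\end{align}
with $\zeta=\coth\theta-1/\theta=-\partial_\theta\ln\kappa$.

The upper inequality is equivalent to $2g_+<I(1+\coth\theta)$. This holds because $I>2\theta g_+$ and $\theta\coth\theta>1$.

The lower inequality is equivalent to
\begin{align}\label{chord}
I<\theta\left[(1+\zeta)g_-+(1-\zeta)g_+\right].
\end{align}
For $|s|<\theta$, strict convexity gives $g(xe^s)<(1-u)g_-+ug_+$, where $u=(e^s-e^{-\theta})/(2\sinh\theta)$. Since $\int_{-\theta}^{\theta}u\,ds=\theta(1-\zeta)$, integration over $s$ gives Eq.~\eqref{chord}.

Integrating Eq.~\eqref{claim} from $\theta$ to $\theta'$ proves Eq.~\eqref{compare}. The case $\theta=0$ is included, as $X_\theta(N)$ is continuous there. Finally, Eq.~\eqref{N} shows that $xN_\theta(x)\to\kappa(\theta)$ as $x\to0$, and that $x^{-1}\ln N_\theta(x)\to-e^{-\theta}$ as $x\to\infty$. Therefore $X_\theta(N)\sim\kappa(\theta)/N$ for $N\to\infty$ and $X_\theta(N)\sim e^\theta\ln(1/N)$ for $N\to0$. These are the limits stated below Eq.~\eqref{compare}.

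\section{The second law at arbitrary coupling}\label{app:B}
In the detector frame, the interaction with each field is a sum of terms of the form
\begin{align}
H_{\text{int}}(\tau)=\mu(\tau)\int d^3y\,F(|\mathbf y|)\,\phi(\tau,\mathbf y).
\end{align}
Here $\mu(\tau)$ is any Hermitian operator of the medium and $F$ is a spherically symmetric profile, with the pointlike detector as a limit. Expand $\phi$ in the plane-wave modes $a_{\mathbf p}$ of this frame. The Fourier transform of $F$ depends only on $\omega=|\mathbf p|$, so $H_{\text{int}}$ involves only the $s$-wave operators
\begin{align}
b_\omega=\frac{\omega}{\sqrt{4\pi}}\int d^2\hat{\mathbf p}\;a_{\omega\hat{\mathbf p}},\qquad[b_\omega,b^\dagger_{\omega'}]=\delta(\omega-\omega').
\end{align}
The free field Hamiltonian does not mix angular momenta. The medium and the $s$-waves thus evolve unitarily on their own, and all other modes keep their energy.

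The thermal state is Gaussian with zero mean. In the detector frame its correlations are $\langle a_{\mathbf p}a_{\mathbf p'}\rangle=0$ and $\langle a^\dagger_{\mathbf p}a_{\mathbf p'}\rangle=n(\beta\omega D)\,\delta^3(\mathbf p-\mathbf p')$. Its restriction to the $s$-waves is again Gaussian, with $\langle b_\omega b_{\omega'}\rangle=0$ and
\begin{align}
\langle b^\dagger_\omega b_{\omega'}\rangle=N_\theta(\beta\omega)\,\delta(\omega-\omega').
\end{align}
A Gaussian state is fixed by these moments. The $s$-waves of the two fields are therefore exactly in the state $\rho_F\propto e^{-K}$, where
\begin{align}
K=\sum_i\int_0^\infty d\omega\,\frac{\omega}{\Teff_i(\omega)}\,b^\dagger_{i\omega}b_{i\omega}.
\end{align}
As usual, field entropies are defined by replacing the continuum with finitely many modes. The final inequality contains no field entropy and holds for every such discretization, so it carries over to the continuum limit.

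We now apply the argument of Ref.~\cite{Esposito} to $K$. Let $\rho$ be the initial state of the medium, and let primes denote final reduced states. Unitarity and subadditivity of the von Neumann entropy give $S(\rho')+S(\rho_F')\ge S(\rho)+S(\rho_F)$. Positivity of the relative entropy gives $S(\rho_F')-S(\rho_F)\le\tr[(\rho_F'-\rho_F)K]$. With $q_i(\omega)=\omega\tr[(\rho_F-\rho_F')\,b^\dagger_{i\omega}b_{i\omega}]$, these combine to
\begin{align}
S(\rho')-S(\rho)\ge\sum_i\int_0^\infty d\omega\,\frac{q_i(\omega)}{\Teff_i(\omega)}.
\end{align}
The left-hand side vanishes for a cycle, which proves Eq.~\eqref{clausius}. The interaction is off at both ends and the medium recovers its energy, so we also have $W=\sum_i\int d\omega\,q_i(\omega)$.

\section{The second law with drag}\label{app:C}
\emph{Upper bound.} The dissipator is a sum of terms, one for each bath and each Bohr frequency $\omega>0$, of the form
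\begin{align}
\mathcal L=\Gamma(N+1)\,\mathcal D[L]+\Gamma N\,\mathcal D[L^\dagger].
\end{align}
Here $L$ lowers the energy by $\omega$, and $\mathcal D[L]\rho=L\rho L^\dagger-\{L^\dagger L,\rho\}/2$. Consider one term. We take $\rho$ to have full rank, since the integrated inequalities extend to other states by continuity. Define
\begin{align}
\alpha_\downarrow=\Gamma\tr(L^\dagger L\rho),\qquad\alpha_\uparrow=\Gamma\tr(LL^\dagger\rho),
\end{align}
and $\xi=\ln(\alpha_\uparrow/\alpha_\downarrow)$.

Before the average over directions, the golden-rule rate of net absorption is
\begin{align}\label{j}
j(D)&=\alpha_\uparrow n(xD)-\alpha_\downarrow[n(xD)+1]\nonumber\\
&=\alpha_\downarrow\,n(xD)\,(e^\xi-e^{xD}).
\end{align}
Each absorbed quantum takes the laboratory energy $\omega D$ from the bath, so $\beta\dot E=x\,\overline{Dj}$.

The same term contributes $\dot S=-\tr[(\mathcal L\rho)\ln\rho]$ to the entropy change of the medium. In an eigenbasis of $\rho$, with eigenvalues $p_l$, the log-sum inequality gives
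\begin{align}
-\Gamma\tr[(\mathcal D[L]\rho)\ln\rho]&=\Gamma\sum_{l,l'}|L_{l'l}|^2\,p_l\ln\frac{p_l}{p_{l'}}\nonumber\\
&\ge\alpha_\downarrow\ln\frac{\alpha_\downarrow}{\alpha_\uparrow}=-\alpha_\downarrow\xi.
\end{align}
The corresponding expression for $L^\dagger$ is at least $\alpha_\uparrow\xi$. Hence $\dot S\ge\xi\,\overline{j}$.

By Eq.~\eqref{j}, $(\xi-xD)\,j(D)\ge0$ for every $D$, so $\beta\dot E\le\xi\,\overline j$. We claim that also $\beta\dot E\le\Lambda\,\xi\,\overline j$. If $\xi\,\overline j\ge0$, this follows from $\Lambda\ge1$ (Appendix~\ref{app:D}). If $\xi\,\overline j<0$, then $\xi>0$, because $\xi\le0$ would make $j$ negative for all $D$. In that case $j=(\alpha_\uparrow-\alpha_\downarrow)[n(xD)-n(\xi)]$ and $n(\xi)>N$. It follows that $\beta\dot E=\mathcal R_\upsilon(x,\xi)\,\xi\,\overline j\le\Lambda\,\xi\,\overline j$. Every term therefore obeys both
\begin{align}\label{both}
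\beta\dot E\le\dot S\qquad\text{and}\qquad\beta\dot E/\Lambda\le\dot S.
\end{align}
Zero-frequency terms are pure dephasing, with $\dot E=0\le\dot S$, and satisfy these inequalities as well. Unitary evolution does not change the entropy.

The entropy changes add up to zero over a cycle. Using the first inequality in Eq.~\eqref{both} for bath $A$ and the second for bath $B$ proves Eq.~\eqref{second}. Using the first for both baths gives $W_{\text{net}}\le\eta_CE_A$, so positive net work always requires $E_A>0$.

\emph{Saturation.} Choose $(x_B,\xi)$ with $n(\xi)>N_B$ and with $\mathcal R_{\upsilon_B}(x_B,\xi)$ as close to $\Lambda(\upsilon_B)$ as desired. Take a medium with levels $|0\rangle,\dots,|k\rangle$ that alternates between two strokes of equal duration, its level energies being shifted in between. In the cold stroke the levels have equal spacing $\omega_B=x_BT_B$ and couple to bath $B$ through
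\begin{align}
L_B=\sum_{l=1}^{k}e^{\xi l/2}\,|l-1\rangle\langle l|.
\end{align}
In the hot stroke only the transition $L_A=|0\rangle\langle k|$ couples to bath $A$. Its gap is $\omega_A=x_AT_A$, where
\begin{align}
x_A=e^{\theta_A}\big(C-\sqrt C\big),\qquad C=k\xi>1.
\end{align}
From $n(y)\ge e^{-y}$ and $(1-e^{-y})/y\ge1/(1+y)$ we get
\begin{align}
N_A\ge\frac{e^{-C+\sqrt C}}{1+2x_A\sinh\theta_A}.
\end{align}
Thus $\varepsilon_k=n(C)/N_A\to0$ as $k\to\infty$.

Both strokes preserve diagonal states. In the state $p_l=p_0e^{-\xi l}$, every cold link $l\to l-1$ carries the same current $\Gamma_Bp_0(N_B+1-N_Be^\xi)$, which is positive. The hot link $0\to k$ carries a positive current once $\varepsilon_k<1$, and we choose the hot coupling so that the two currents are equal. Then $p$ is the unique stationary state of the sum of the two rate matrices. When both couplings are scaled to zero at fixed stroke duration, the periodic state of the engine converges to $p$.

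In this state the hot term has log population ratio $C$ and the cold term has $\xi$. The cold term emits $k$ quanta for each one that the hot term absorbs, so the two values of $\xi\,\overline j$ are opposite. The net efficiency therefore converges to
\begin{align}
1-\frac{T_B}{T_A}\,\frac{\mathcal R_{\upsilon_B}(x_B,\xi)}{\mathcal R_{\upsilon_A}(x_A,C)}.
\end{align}
Using $D\ge e^{-\theta_A}$ and $\overline D=\gamma_A$ in Eq.~\eqref{R}, we find
\begin{align}
\mathcal R_{\upsilon_A}(x_A,C)\ge\left(1-\frac1{\sqrt C}\right)\frac{1-\gamma_Ae^{\theta_A}\varepsilon_k}{1-\varepsilon_k}.
\end{align}
The right-hand side tends to $1$ as $k\to\infty$. In particular $E_A>0$ for large $k$. Together with Eq.~\eqref{second}, this proves Eq.~\eqref{net}.

\section{Bounds on the drag factor}\label{app:D}
Let $0<\upsilon<1$ and $\delta=\theta/\upsilon-1=\upsilon^2/3+\upsilon^4/5+\cdots$. The variable $t=xD/\xi$ is uniform on $[t_-,t_+]$, where $t_\pm=t_0(1\pm\upsilon)$ and $t_0=\gamma x/\xi$. In terms of the increasing function $h(t)=n(\xi)-n(\xi t)$, we have $\mathcal R_\upsilon=\overline{th}/\overline h$. The constraint in Eq.~\eqref{Lambda} is $\overline h>0$.

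\emph{Upper bounds.} Let $\xi\to0$ at fixed $t_0>1+\delta$. Then $\xi h\to1-1/t$, and $\overline{1/t}=(1+\delta)/t_0$, so
\begin{align}
\mathcal R_\upsilon\to\frac{t_0(t_0-1)}{t_0-1-\delta}.
\end{align}
At $t_0=1+\delta+\sqrt{\delta(1+\delta)}$ this equals $\Lambda_0=(\sqrt{1+\delta}+\sqrt\delta)^2$, which satisfies $(\Lambda_0-1)^2=4\delta\Lambda_0$. Hence $\Lambda\le\Lambda_0$.

Next let $\xi\to\infty$ at $t_0=1/(1-\upsilon)$, so that $t_-=1$. Then $h/n(\xi)\to1$ boundedly for $t>1$, and $\mathcal R_\upsilon\to t_0$. Hence $\Lambda\le1/(1-\upsilon)$.

\emph{Lower bound.} Let $m>1$ solve $(m-1)^2=3\delta m$. Since $3\delta\ge\upsilon^2$, we have $m\ge1+\upsilon$. The function $(y-1)^2/y$ increases for $y\ge1$, so Eqs.~\eqref{Lbounds} and \eqref{Lsmall} follow once we prove $\Lambda\ge m$. We must show that
\begin{align}\label{goal}
G=\int_{t_-}^{t_+}dt\,(t-m)\,h(t)\ge0
\end{align}
whenever $\overline h>0$. If $t_0\ge m$, this holds because $\overline{th}\ge t_0\overline h$ for an increasing $h$.

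Suppose that $t_0<m$. Define $t_1=\min\{t_+,2m-t_+\}$ and $\epsilon=\max\{0,t_+/m-1\}$, so that $t_-<t_1\le m$. The interval $[t_1,t_+]$ is a single point if $\epsilon=0$, and is $[m(1-\epsilon),m(1+\epsilon)]$ otherwise. Its contribution to $G$ is nonnegative, because $h$ is increasing.

On the remaining interval, write $(t-m)h=\varphi\,w$ with
\begin{align}
\varphi(t)=(t-m)\left(1-\frac1t\right),\qquad w(t)=\frac{t\,h(t)}{t-1}.
\end{align}
The function $t\,h(t)=t\,n(\xi)-g(\xi t)/\xi$ is concave and vanishes at $t=1$. Its chord slope $w$ is therefore decreasing, and $w(1)=h'(1)>0$. Moreover, $\varphi$ is positive for $t<1$ and negative for $1<t<m$. Thus $\varphi\,w\ge\varphi\,w(1)$ on $[t_-,t_1]$, and
\begin{align}\label{reduce}
G\ge w(1)\int_{t_-}^{t_1}dt\,\varphi(t).
\end{align}

With $z=(m-t_0)/(m-1)>0$, direct integration gives
\begin{align}
\int_{t_-}^{t_+}dt\,\varphi&=2\upsilon\left[m\delta-(t_0-1)(m-t_0)\right]\nonumber\\
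&=2m\upsilon\delta\,(1-3z+3z^2),\label{int1}\\
\int_{t_1}^{t_+}dt\,\varphi&=2m\,(\artanh\epsilon-\epsilon).\label{int2}
\end{align}
If $\epsilon=0$, the integral in Eq.~\eqref{reduce} equals Eq.~\eqref{int1}, which is positive for every $z$. If $\epsilon>0$, the inequality $m\ge1+\upsilon$ gives
\begin{align}
\epsilon=\upsilon-(1+\upsilon)\,\frac{m-1}{m}\,z\le\upsilon(1-z),
\end{align}
so $0<z<1$. The Taylor series of $\artanh\epsilon-\epsilon$ starts at third order and has nonnegative coefficients. Hence $\artanh\epsilon-\epsilon\le(1-z)^3\,\upsilon\delta$. Subtracting Eq.~\eqref{int2} from Eq.~\eqref{int1}, we obtain
\begin{align}
\int_{t_-}^{t_1}dt\,\varphi&\ge2m\upsilon\delta\left[1-3z+3z^2-(1-z)^3\right]\nonumber\\
&=2m\upsilon\delta\,z^3>0.
\end{align}
This proves Eq.~\eqref{goal}.

\begin{thebibliography}{99}
\bibitem{Callen} H. B. Callen, \emph{Thermodynamics and an Introduction to Thermostatistics} (Wiley, New York, 1985).
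\bibitem{Unruh} W. G. Unruh, Notes on black-hole evaporation, Phys. Rev. D \textbf{14}, 870 (1976).
\bibitem{DeWitt} B. S. DeWitt, in \emph{General Relativity: An Einstein Centenary Survey}, edited by S. W. Hawking and W. Israel (Cambridge University Press, Cambridge, 1979).
\bibitem{Costa} S. S. Costa and G. E. A. Matsas, Temperature and relativity, Phys. Lett. A \textbf{209}, 155 (1995).
\bibitem{PA} N. Papadatos and C. Anastopoulos, Relativistic quantum thermodynamics of moving systems, Phys. Rev. D \textbf{102}, 085005 (2020).
\bibitem{Papadatos} N. Papadatos, The quantum Otto heat engine with a relativistically moving thermal bath, arXiv:2104.06611.
\bibitem{MA} D. Moustos and O. Abah, Surpassing Carnot efficiency with relativistic motion, arXiv:2508.11554.
\bibitem{Campisi} M. Campisi, J. Pekola, and R. Fazio, Nonequilibrium fluctuations in quantum heat engines: Theory, example, and possible solid state experiments, New J. Phys. \textbf{17}, 035012 (2015).
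\bibitem{MA2} D. Moustos and O. Abah, Thermodynamic uncertainty relations for relativistic quantum thermal machines, arXiv:2511.09369.
\bibitem{Parry} L. J. A. Parry, D. Moustos, B. A. Ju\'arez-Aubry, O. Abah, and J. Louko, Spin to win: enhancing the quantum Otto cycle with the circular Unruh effect, arXiv:2611.17027.
\bibitem{Pandit} T. Pandit, P. Chattopadhyay, K. Chatterjee, and V. Singh, Relativistic quantum thermal machine: Harnessing relativistic effects to surpass Carnot efficiency, arXiv:2508.14183.
\bibitem{Shastri} R. Shastri, Relativistic motion through a thermal bath as a thermodynamic resource, arXiv:2512.07567.
\bibitem{AbahLutz} O. Abah and E. Lutz, Efficiency of heat engines coupled to nonequilibrium reservoirs, EPL \textbf{106}, 20001 (2014).
\bibitem{Alicki} R. Alicki and D. Gelbwaser-Klimovsky, Non-equilibrium quantum heat machines, arXiv:1507.01660; see also R. Alicki, arXiv:1401.7865.
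\bibitem{Niedenzu} W. Niedenzu, D. Gelbwaser-Klimovsky, A. G. Kofman, and G. Kurizki, On the operation of machines powered by quantum non-thermal baths, arXiv:1508.06519.
\bibitem{EinsteinHopf} A. Einstein and L. Hopf, Statistische Untersuchung der Bewegung eines Resonators in einem Strahlungsfeld, Ann. Phys. (Leipzig) \textbf{33}, 1105 (1910).
\bibitem{Tsurimaki} Y. Tsurimaki, R. Yu, and S. Fan, Moving media as photonic heat engine and pump, arXiv:2211.05193.
\bibitem{Chesi} G. Chesi, C. Macchiavello, and M. F. Sacchi, Work fluctuations in ergotropic heat engines, Entropy \textbf{25}, 1528 (2023).
\bibitem{Lobejko} M. {\L}obejko, T. Biswas, P. Mazurek, and M. Horodecki, Catalytic advantage in Otto-like two-stroke quantum engines, arXiv:2401.15173.
\bibitem{Esposito} M. Esposito, K. Lindenberg, and C. Van den Broeck, Entropy production as correlation between system and reservoir, New J. Phys. \textbf{12}, 013013 (2010).
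\end{thebibliography}

\end{document}
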